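\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Decreasing subsequences of Demailly approximations]
{Optimal growth of decreasing subsequences of Demailly approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Demailly approximation of a plurisubharmonic function decreases along the indices $2^{j}$.
We show that this growth is optimal in every dimension $n\geq2$, even for isolated poles.
In particular, the question of Demailly and Kim on indices of linear growth has a negative answer.
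For logarithmic poles with real coefficients, we determine the optimal growth exponent: it is
$1+1/\hat\omega$, where $\hat\omega$ is the uniform Diophantine exponent of the generic Lelong numbers.
In dimensions one and two, we characterize all germs for which linear growth is possible.
\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi\not\equiv-\infty$ be a plurisubharmonic function on a bounded pseudoconvex domain
$\Omega\subset\mathbb{C}^{n}$ containing the origin $o$.
Its \emph{Demailly approximation} \cite{Dem92} is the sequence
$$\varphi_{m}:=\frac{1}{2m}\log\sum_{l}|g_{m,l}|^{2}\qquad(m=1,2,\dots),$$
where $(g_{m,l})_{l}$ is an orthonormal basis of the space of holomorphic functions $g$ with
$\int_{\Omega}|g|^{2}e^{-2m\varphi}<\infty$.
It converges to $\varphi$, and the poles of $\varphi_{m}$ are described by the multiplier ideal $\I(m\varphi)$,
which consists of the holomorphic germs $f$ with $|f|^{2}e^{-2m\varphi}\in L^{1}_{loc}$.

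Write $u\preceq v$ if $u\leq v+O(1)$ on some neighborhood of $o$.
We call a sequence of positive integers $m_{1}<m_{2}<\cdots$ \emph{admissible} for $\varphi$ if
$$\varphi_{m_{j+1}}\preceq\varphi_{m_{j}}\qquad\text{for all }j.$$
This is necessary for $\varphi_{m_{j}}+C_{j}$ to be decreasing for some constants $C_{j}$.

The sequence $m_{j}=2^{j}$ is admissible for every $\varphi$.
This is a consequence of the subadditivity theorem of Demailly, Ein and Lazarsfeld \cite{DEL},
and it is the sequence used by Demailly, Peternell and Schneider \cite{DPS}.
Kim \cite{Kim14} gave an example for which the full sequence $m_{j}=j$ is not admissible, although $m_{j}=3j+2$ is.
At the end of \cite{Kim14} he raised the following question, which he credits to Demailly.

\begin{Question}\label{Q}
Does every plurisubharmonic function have an admissible sequence of linear growth, that is, with $m_{j}=O(j)$?
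\end{Question}

Our first theorem shows that the answer is no, and that the growth $2^{j}$ cannot be improved at all.

\begin{Theorem}\label{thm:exp}
For every $n\geq2$ there is a plurisubharmonic function $\varphi$ on $\mathbb{C}^{n}$, finite and continuous outside $o$,
with $2\log|z|\preceq\varphi\preceq\log|z|$, such that every admissible sequence satisfies
$$\liminf_{j\to\infty}\frac{m_{j+1}}{m_{j}}\geq2\qquad\text{and}\qquad\inf_{j}\,2^{-j}m_{j}>0.$$
\end{Theorem}

The function is explicit.

\begin{Remark}\label{rem:example}
For integers $i\geq2$ put $\ell_{i}:=z_{1}+i^{-1}z_{2}+\cdots+i^{1-n}z_{n}$.
Any $n$ of these linear forms are independent, by the Vandermonde determinant.
Let $\sigma:=\sum_{i\geq2}i^{-3}<\frac12$ and
\begin{equation}\label{equ:example}
\varphi:=(1-\sigma)\log|z|+\sum_{i\geq2}i^{-3}\log\big(|\ell_{i}|+|z|^{i+1}\big).
\end{equation}
Each term is plurisubharmonic, and the $i$-th term is $O(i^{-2})$ uniformly on compact subsets of $\mathbb{C}^{n}\setminus\{o\}$.
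For $|z|\leq1$ we have
$|z|^{i+1}\leq|\ell_{i}|+|z|^{i+1}\leq(n+1)|z|$.
Since $\sum_{i\geq2}i^{-2}<1$, this gives
$$2\log|z|\leq\varphi\leq\log|z|+\log(n+1)\qquad(|z|\leq1).$$
Hence $\varphi$ is plurisubharmonic on $\mathbb{C}^{n}$ and has the regularity stated in Theorem \ref{thm:exp}.
\end{Remark}

The sum \eqref{equ:example} is infinite. For finite sums the answer is arithmetic.
For a nonzero ideal $\fa=(f_{1},\dots,f_{N})\subset\OO_{o}$ write $|\fa|:=\sum|f_{l}|$.
We say that $\varphi$ has \emph{logarithmic poles with real coefficients} if
\begin{equation}\label{equ:real}
\varphi=c_{1}\log|\fa_{1}|+\cdots+c_{s}\log|\fa_{s}|+O(1)
\end{equation}
near $o$, with real numbers $c_{i}>0$.

Let $V(\varphi)\subset\mathbb{R}$ be the $\mathbb{Q}$-span of $1$ and of the generic Lelong numbers
$\nu_{E}(\varphi)$ along all divisors $E$ over $o$ (see Section \ref{sec:known}).
In the case \eqref{equ:real} it has a finite basis $1,\xi_{1},\dots,\xi_{r}$ with $r\leq s$.
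For a real vector $x$, let $\|x\|$ be its distance to the integer lattice in the maximum norm.
The \emph{uniform exponent} $\hat\omega(x)$ is the supremum of all $\omega$ such that, for every large $X$,
some integer $1\leq q\leq X$ satisfies $\|qx\|\leq X^{-\omega}$.
For the empty vector we put $\|qx\|=0$, so that $\hat\omega=\infty$.
Finally, let
$$\kappa(\varphi):=\inf\Big\{\limsup_{j\to\infty}\frac{\log m_{j}}{\log j}\ :\ (m_{j})\text{ is admissible for }\varphi\Big\}.$$

\begin{Theorem}\label{thm:real}
Let $\varphi$ have logarithmic poles with real coefficients, and let $1,\xi_{1},\dots,\xi_{r}$ be a basis of $V(\varphi)$.
\begin{enumerate}
\item There is an admissible sequence with $m_{j}=O(j^{r+1})$.
\item One has $\kappa(\varphi)=1+1/\hat\omega(\xi)$, and the infimum is attained.
\item If $r\geq1$ and $\xi$ is badly approximable, i.e. $\inf_{q\geq1}q^{1/r}\|q\xi\|>0$,
then every admissible sequence satisfies $\inf_{j}j^{-r-1}m_{j}>0$.
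\end{enumerate}
\end{Theorem}

\begin{Remark}
Every irrational number has $\hat\omega=1$, by the theory of continued fractions.
Thus for $\varphi=c\log|\fa|+O(1)$ with $\fa\neq\OO_{o}$, linear growth is possible if $c$ is rational,
and $\kappa(\varphi)=2$ otherwise.
In particular, Question \ref{Q} has a negative answer for $n=1$ as well.
Theorem \ref{thm:exp} does not extend to $n=1$, where every germ has the multiplier ideals of some $c\log|z|$.

One has $\hat\omega(\xi)=1/r$, hence $\kappa(\varphi)=r+1$, for almost all $\xi\in\mathbb{R}^{r}$,
and also whenever the $\xi_{i}$ are algebraic (see \cite{Sch}).
For the function $\sum_{i=1}^{r}2^{i/(r+1)}\log|z_{1}-iz_{2}|$, whose coefficient vector is badly approximable,
the optimal growth is exactly $j^{r+1}$.
\end{Remark}

Our last theorem concerns the germs for which linear growth is possible.

\begin{Theorem}\label{thm:linear}
Consider the following conditions on an arbitrary plurisubharmonic function $\varphi$.
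\begin{enumerate}
\item[(a)] There are an ideal $\fa\subset\OO_{o}$ and an integer $q\geq1$ such that
$\I(t\varphi)_{o}=\I(\frac{t}{q}\log|\fa|)_{o}$ for all $t>0$.
\item[(b)] There is an admissible sequence with $m_{j}=O(j)$.
\item[(c)] There is an integer $q\geq1$ such that $q\,\nu_{E}(\varphi)\in\mathbb{Z}$ for every divisor $E$ over $o$.
\end{enumerate}
Then {\rm(a)}$\Rightarrow${\rm(b)}$\Rightarrow${\rm(c)}. If $n\leq2$, the three conditions are equivalent.
\end{Theorem}

The case $r=0$ of Theorem \ref{thm:real}, and with it (a)$\Rightarrow$(b), follows quickly from Skoda's division theorem,
and we claim no novelty for it; compare \cite{Kim14,Kim15}.
An irrational exponent was used as an obstruction to decreasing approximation by Guan \cite{Guan},
for the different problem of equisingular approximation with logarithmic poles.

\section{Some preparations}

We first collect the known results that we use. We then bound the number of terms of an admissible sequence from above.

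\subsection{Multiplier ideals and generic Lelong numbers}\label{sec:known}

The following facts can all be found in \cite{Dem10}.

\begin{Theorem}\label{thm:known}
Let $\varphi$ be plurisubharmonic and let $\fa\subset\OO_{o}$ be a nonzero ideal.
\begin{enumerate}
\item {\rm(\cite{Dem92})} Near $o$ one has $\varphi_{m}=\frac{1}{m}\log|\I(m\varphi)_{o}|+O(1)$, and $\varphi\preceq\varphi_{m}$.
\item {\rm(\cite{DEL})} For integers $k,l\geq1$ one has $\I(lk\varphi)\subset\I(k\varphi)^{l}$. Hence $\varphi_{lk}\preceq\varphi_{k}$.
\item {\rm(\cite{Sk2})} If $t>n+1$, then $\I(t\log|\fa|+\varphi)_{o}\subset\fa\cdot\I((t-1)\log|\fa|+\varphi)_{o}$.
\item {\rm(\cite{Sk1})} If $\varphi$ has Lelong number $0$ at a point, then for each $t>0$ the function $e^{-t\varphi}$ is integrable near that point.
\end{enumerate}
\end{Theorem}

By (1), admissibility depends only on the ideals $\I(m\varphi)_{o}$.

By a \emph{divisor over $o$} we mean a smooth hypersurface germ $E=\{x=0\}$ at a point of $\pi^{-1}(o)$,
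where $\pi:Y\to U$ is a proper modification of a neighborhood of $o$ and $Y$ is smooth.
Put $A(E):=1+\ord_{E}(\operatorname{Jac}\pi)$.
Let $\nu_{E}(\varphi)$ be the generic Lelong number of $\varphi\circ\pi$ along $E$.
By Siu's decomposition theorem \cite{Siu}, it is the largest $\nu$ with $\varphi\circ\pi\leq\nu\log|x|+O(1)$.
In particular, $u\preceq v$ implies $\nu_{E}(u)\geq\nu_{E}(v)$,
and $\nu_{E}(\log|\fa|)=\ord_{E}\fa$ is an integer. The next lemma is standard.

\begin{Lemma}\label{lem:defect}
For every divisor $E$ over $o$ and every $m\geq1$,
$$0\leq m\,\nu_{E}(\varphi)-\ord_{E}\I(m\varphi)_{o}<A(E).$$
\end{Lemma}

\begin{proof}
The first inequality follows from $\varphi\preceq\varphi_{m}$.
If $0\neq f\in\I(m\varphi)_{o}$, the change of variables by $\pi$ shows that
$|x|^{2(\ord_{E}f+A(E)-1-m\nu_{E}(\varphi))}$ is integrable near a general point of $E$.
This gives the second inequality.
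\end{proof}

In dimension two we need two more results. The first is the attenuation theorem of Favre and Jonsson.

\begin{Theorem}\label{thm:surface}
Let $n=2$.
\begin{enumerate}
\item {\rm(\cite[Section 7]{FJ})} For every closed positive $(1,1)$-current $T$ near $o$ and every $\varepsilon>0$,
there is a composition $\pi$ of point blow-ups over $o$ such that $\pi^{*}T=T_{1}+T_{2}$,
where $T_{1},T_{2}$ are closed and positive, $T_{1}$ is supported on a curve with normal crossings,
and $T_{2}$ has Lelong number at most $\varepsilon$ at every point of $\pi^{-1}(o)$.
\item {\rm(\cite[Theorem 12.1]{Lip})} Let $\pi:Y\to U$ be a composition of point blow-ups over $o$,
and let $D$ be an effective integral divisor on $Y$ with $D\cdot C\leq0$ for every exceptional curve $C$.
Then $\OO_{Y}(-D)=\fa\OO_{Y}$ near $\pi^{-1}(o)$ for some ideal $\fa\subset\OO_{o}$.
\end{enumerate}
\end{Theorem}

\subsection{Simultaneous approximation}

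For $x\in\mathbb{R}^{s}$ and real $M\geq1$, define
$$\Lambda_{x}(M):=\max_{q\in\mathbb{Z},\,q\geq1}\ \min\Big\{\frac{M}{q},\frac{1}{\|qx\|}\Big\}.$$
This function is nondecreasing, and $1\leq\Lambda_{x}(M)\leq M$.

\begin{Lemma}\label{lem:Lambda}
The function $\Lambda_{x}$ has the following properties.
\begin{enumerate}
\item $\Lambda_{x}(M)\geq\frac12M^{1/(s+1)}$.
\item If the coordinates of $y$ lie in $\mathbb{Q}+\sum\mathbb{Q}x_{i}$, then $\Lambda_{y}\geq\varepsilon\Lambda_{x}$ for some $\varepsilon>0$.
\item $\liminf_{M\to\infty}\log\Lambda_{x}(M)/\log M=(1+1/\hat\omega(x))^{-1}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $T=\lfloor M^{1/(s+1)}\rfloor$. Dirichlet's theorem gives $1\leq q\leq T^{s}$ with $\|qx\|\leq1/T$, so $\Lambda_{x}(M)\geq T$.

(2) There is an integer $b\geq1$ such that the coordinates of $by$ lie in $\mathbb{Z}+\sum\mathbb{Z}x_{i}$.
Then $\|bqy\|\leq C\|qx\|$ for all $q$, with $C$ independent of $q$.

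(3) Let $0<\tau<1$ and $X=M^{1-\tau}$. Then $\Lambda_{x}(M)\geq M^{\tau}$ if and only if some
$1\leq q\leq X$ satisfies $\|qx\|\leq X^{-\tau/(1-\tau)}$.
\end{proof}

We also need a weak statement of ``lonely runner'' type.

\begin{Lemma}\label{lem:runner}
Let $e\geq0$ be an integer and let $\eta:=2^{-e-3}$.
For any $y_{1},\dots,y_{e}\in\mathbb{R}\setminus\mathbb{Z}$ there is an integer $l\geq2$ with $\|ly_{i}\|>\eta$ for all $i$.
If $\|y_{i}\|\geq\eta/2$ for all $i$, one can take $l\leq L$, where $L$ depends only on $e$.
\end{Lemma}

\begin{proof}
Put $\chi(t):=\exp(2\pi\sqrt{-1}\,t)$ and expand
$$P(l):=\prod_{i}\big(1-\chi(ly_{i})\big)=\sum_{\alpha}b_{\alpha}\chi(l\alpha),$$
where the $\alpha\in\mathbb{R}/\mathbb{Z}$ are distinct and the $b_{\alpha}$ are integers.
As $P(1)\neq0$, the mean value of $|P|^{2}$ over the positive integers is $\sum b_{\alpha}^{2}\geq1$.
So $|P(l)|>\frac12$ for some $l\geq2$.
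Each factor of $P(l)$ has modulus at most $2$, hence each has modulus greater than $2^{-e}$.
Since $|1-\chi(t)|\leq8\|t\|$, we get $\|ly_{i}\|>\eta$.
For fixed $l$ this is an open condition on $y\in(\mathbb{R}/\mathbb{Z})^{e}$, so the last assertion follows by compactness.
\end{proof}

\subsection{Observations}

In this subsection $\varphi$ is any plurisubharmonic function and $(m_{j})$ is any admissible sequence. Put
$$q_{j}:=m_{j+1}-m_{j},\qquad N(M):=\#\{j:m_{j}\leq M\}.$$
On average, the gaps $q_{j}$ must be good denominators for every generic Lelong number.

\begin{Lemma}\label{lem:variation}
For every divisor $E$ over $o$ and all $a\leq b$,
$$\sum_{a\leq j<b}\|q_{j}\nu_{E}(\varphi)\|\leq A(E)\Big(1+2\log\frac{m_{b}}{m_{a}}\Big).$$
\end{Lemma}

\begin{proof}
Let $\delta_{j}:=m_{j}\nu_{E}(\varphi)-\ord_{E}\I(m_{j}\varphi)_{o}$, which lies in $[0,A(E))$ by Lemma \ref{lem:defect}.
We have $\delta_{j}/m_{j}=\nu_{E}(\varphi)-\nu_{E}(\varphi_{m_{j}})$, so admissibility gives
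$\delta_{j+1}/m_{j+1}\leq\delta_{j}/m_{j}$. Therefore
$$\delta_{j+1}-\delta_{j}\leq\delta_{j+1}\Big(1-\frac{m_{j}}{m_{j+1}}\Big)\leq A(E)\log\frac{m_{j+1}}{m_{j}}.$$
Using $|t|=2\max\{t,0\}-t$, we obtain
$$\sum_{a\leq j<b}|\delta_{j+1}-\delta_{j}|\leq2A(E)\log\frac{m_{b}}{m_{a}}+\delta_{a}-\delta_{b}.$$
Orders of ideals are integers, so $\delta_{j+1}-\delta_{j}\equiv q_{j}\nu_{E}(\varphi)$ modulo $\mathbb{Z}$. The lemma follows.
\end{proof}

\begin{Lemma}\label{lem:upper}
Let $x$ be a vector with coordinates in $V(\varphi)$. There is a constant $C$ such that, for all $M\geq1$,
$$N(M)\leq C\sum_{0\leq h\leq\log_{2}M}\Lambda_{x}(2^{-h}M)\leq C(1+\log_{2}M)\Lambda_{x}(M).$$
Consequently $\kappa(\varphi)\geq1+1/\hat\omega(x)$.
\end{Lemma}

\begin{proof}
For the first assertion we may assume, by Lemma \ref{lem:Lambda}(2), that $x=(\nu_{E_{1}}(\varphi),\dots,\nu_{E_{s}}(\varphi))$.
Let $m_{a},\dots,m_{b}$ be the terms in $(M/2,M]$, if there are any.
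By the definition of $\Lambda_{x}$, each gap satisfies $1/\Lambda_{x}(M)\leq q_{j}/M+\|q_{j}x\|$.
Summing over $a\leq j<b$ and using Lemma \ref{lem:variation}, we get
$$\frac{b-a}{\Lambda_{x}(M)}\leq1+3\sum_{i}A(E_{i}).$$
Thus $N(M)-N(M/2)\leq C\Lambda_{x}(M)$, and we sum over dyadic intervals.

Since $N(M)=j$ for $m_{j}\leq M<m_{j+1}$, we have
\begin{equation}\label{equ:count}
\limsup_{j\to\infty}\frac{\log m_{j}}{\log j}=\limsup_{M\to\infty}\frac{\log M}{\log N(M)}.
\end{equation}
The last assertion now follows from Lemma \ref{lem:Lambda}(3).
\end{proof}

In particular, a single irrational number $\nu_{E}(\varphi)$ forces $\kappa(\varphi)\geq2$.

\section{Proof of Theorem \ref{thm:exp}}

Let $\varphi$ be given by \eqref{equ:example}, and let $\fm$ be the maximal ideal of $\OO_{o}$.
We estimate the multiplier ideals from both sides and then compare them along a curve.

\begin{Lemma}\label{lem:inside}
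If $i\geq2$ and $k\geq i^{3}+ni^{2}$, then $\I(k\varphi)_{o}\subset\ell_{i}\,\fm^{k-n}+\fm^{k+1}$.
\end{Lemma}

\begin{proof}
Choose linear coordinates whose last member is $\ell_{i}$. For $b\in\{0,i\}$ consider the map
$$\pi_{b}(x,w,y):=(x,xw,x^{b+1}y),\qquad(x,w,y)\in\mathbb{C}\times\mathbb{C}^{n-2}\times\mathbb{C}.$$
It is a chart of the blow-up of $o$ followed by $b$ blow-ups with smooth centers of codimension two.
The divisor $E_{b}=\{x=0\}$ has $A(E_{b})=n+b$.
Moreover $\ord_{E_{b}}f$ is the least weight of a monomial of $f$,
where $\ell_{i}$ has weight $b+1$ and the other coordinates have weight $1$.

Locally on this chart, $|z|=O(|x|)$ and $|\ell_{i}|+|z|^{i+1}=O(|x|^{b+1})$.
Bounding the other terms of \eqref{equ:example} as in Remark \ref{rem:example}, we get $\nu_{E_{b}}(\varphi)\geq1+bi^{-3}$.
For $f\in\I(k\varphi)_{o}$, Lemma \ref{lem:defect} gives
$$\ord_{E_{0}}f>k-n,\qquad\ord_{E_{i}}f>k+ki^{-2}-n-i\geq k.$$
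So all monomials of $f$ have degree at least $k-n+1$, and those not divisible by $\ell_{i}$ have degree at least $k+1$.
\end{proof}

\begin{Lemma}\label{lem:element}
Let $m\geq2n$ and let $\ell$ be a nonzero linear form.
Put $a_{i}:=\lfloor mi^{-3}\rfloor$ and $a:=m-n+1-\sum_{i\geq2}a_{i}$. Then $a\geq0$, and
$$f:=\ell^{a}\prod_{i\geq2}\ell_{i}^{a_{i}}\in\I(m\varphi)_{o}.$$
\end{Lemma}

\begin{proof}
We have $\sum a_{i}\leq m/2$, so $a\geq0$ and $f$ is a homogeneous polynomial of degree $m-n+1$.
Outside the hyperplanes $\{\ell_{i}=0\}$,
$$|f|^{2}e^{-2m\varphi}\leq G:=|\ell|^{2a}\,|z|^{-2m(1-\sigma)}\prod_{i\geq2}|\ell_{i}|^{-2t_{i}},
\qquad t_{i}:=mi^{-3}-a_{i}\in[0,1).$$
The function $G$ is homogeneous of degree $2-2n>-2n$.
Hence it suffices to prove that $G$ is integrable near each point $p\neq o$.

Let $S:=\{i:\ell_{i}(p)=0\}$. This set has at most $n-1$ elements, and the forms $\ell_{i}$ with $i\in S$ are independent.
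So $\prod_{i\in S}|\ell_{i}|^{-2t_{i}}$ lies in $L^{\rho}$ near $p$ for some $\rho>1$.
Let $\rho'$ be the conjugate exponent.
As $\sum t_{i}<\infty$, we can choose $i_{0}$, larger than all elements of $S$, with $2\rho'\sum_{i>i_{0}}t_{i}\leq1$.
The inequality of arithmetic and geometric means gives
$$\prod_{i>i_{0}}|\ell_{i}|^{-2\rho't_{i}}\leq1+\sum_{i>i_{0}}2\rho't_{i}\,|\ell_{i}|^{-1}.$$
The coefficient of $z_{1}$ in $\ell_{i}$ is $1$, so the integral of $|\ell_{i}|^{-1}$ over a fixed ball is bounded uniformly in $i$.
Thus $\prod_{i>i_{0}}|\ell_{i}|^{-2t_{i}}$ lies in $L^{\rho'}$ near $p$.
The finitely many remaining factors of $G$ are bounded near $p$, and H\"older's inequality finishes the proof.
\end{proof}

Now let $m>k\geq(n+2)^{3}$ and suppose that $\varphi_{m}\preceq\varphi_{k}$.
Put $i:=\lfloor k^{1/3}\rfloor-n$. Then $i\geq2$ and $k\geq(i+n)^{3}\geq i^{3}+ni^{2}$. We claim that
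\begin{equation}\label{equ:double}
m\geq2i^{3}.
\end{equation}

Suppose that \eqref{equ:double} fails. Then $i^{3}<m<2i^{3}$, so $a_{i}=1$ in Lemma \ref{lem:element}.
Since $n\geq2$, there is a point $p$ with $\ell_{i}(p)=0$ and $\ell_{i'}(p)\neq0$ for all $i'\neq i$.
Choose $p'$ with $\ell_{i}(p')=1$, and let
$$\gamma(t):=tp+t^{n+1}p'.$$
Along $\gamma$, the form $\ell_{i}$ vanishes to order $n+1$, and every other $\ell_{i'}$ to order exactly $1$.
By Lemma \ref{lem:inside}, every element of $\I(k\varphi)_{o}$ vanishes to order at least $k+1$ along $\gamma$.
On the other hand, the function $f\in\I(m\varphi)_{o}$ of Lemma \ref{lem:element}, with $\ell=\ell_{i+1}$,
vanishes to order exactly $(m-n)+(n+1)=m+1$.
By Theorem \ref{thm:known}(1),
$$\varphi_{m}(\gamma(t))\geq\Big(1+\frac1m\Big)\log|t|-O(1),\qquad
\varphi_{k}(\gamma(t))\leq\Big(1+\frac1k\Big)\log|t|+O(1).$$
As $m>k$, this contradicts $\varphi_{m}\preceq\varphi_{k}$ when $t\to0$. So \eqref{equ:double} holds.

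For an admissible sequence, \eqref{equ:double} gives
$$m_{j+1}^{1/3}\geq2^{1/3}\big(m_{j}^{1/3}-n-1\big)$$
for all large $j$. Hence $\liminf m_{j+1}/m_{j}\geq2$.
Put $\beta:=5(n+1)$. Since $5(2^{1/3}-1)>2^{1/3}$, we also get
$$m_{j+1}^{1/3}-\beta\geq2^{1/3}\big(m_{j}^{1/3}-\beta\big)>0$$
for all large $j$. Iterating this inequality gives $\inf_{j}2^{-j}m_{j}>0$. \qed

\section{Proof of Theorem \ref{thm:real}}

Let $\varphi$ be as in \eqref{equ:real}.
If $\varphi$ is bounded near $o$, then $r=0$ and $m_{j}=j$ is admissible, so we exclude this case.

Take a log resolution $\pi:Y\to U$ of $\fa_{1}\cdots\fa_{s}$, and write $\fa_{i}\OO_{Y}=\OO_{Y}(-F_{i})$ with
$F_{i}=\sum_{E\in\mathcal{E}}F_{iE}E$.
After shrinking $U$, the set $\mathcal{E}$ is finite and each $E\in\mathcal{E}$ meets $\pi^{-1}(o)$.
Up to $O(1)$, the function $\varphi$ is determined by the divisor $\sum c_{i}F_{i}$.
By Carath\'eodory's theorem for cones, we may therefore discard some $\fa_{i}$ and change the $c_{i}>0$
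so that $F_{1},\dots,F_{s}$ are linearly independent.

For $t\in\mathbb{R}^{s}$ put $F_{E}(t):=\sum_{i}t_{i}F_{iE}$, so that $F_{E}(c)=\nu_{E}(\varphi)$.
The map $t\mapsto(F_{E}(t))_{E\in\mathcal{E}}$ is injective and has an integer matrix, so each $c_{i}$ lies in $V(\varphi)$.
Conversely, every generic Lelong number of $\varphi$ is an integral combination of the $c_{i}$. Thus
\begin{equation}\label{equ:V}
V(\varphi)=\mathbb{Q}+\mathbb{Q}c_{1}+\cdots+\mathbb{Q}c_{s}.
\end{equation}

For $t\in\mathbb{R}_{\geq0}^{s}$ put $\psi_{t}:=\sum t_{i}\log|\fa_{i}|$ and $\fb(t):=\I(\psi_{t})_{o}$.
The usual formula (see \cite{Dem10})
$$\fb(t)=\pi_{*}\OO_{Y}\Big(K_{Y/U}-\sum_{E\in\mathcal{E}}\lfloor F_{E}(t)\rfloor E\Big)_{o}$$
shows that $\fb(t)$ depends only on the integers $\lfloor F_{E}(t)\rfloor$.
This leads to a criterion for a short step.

\begin{Lemma}\label{lem:step}
Let $k,q\geq1$ be integers, let $p\in\mathbb{Z}_{\geq0}^{s}$, and put $\theta:=qc-p$.
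Assume that $kc_{i}+\theta_{i}\geq n+1$ for all $i$, and that
\begin{equation}\label{equ:floors}
\lfloor F_{E}(kc+\theta)\rfloor=\lfloor F_{E}(kc)\rfloor=\big\lfloor F_{E}\big(kc-\tfrac{k}{q}\theta\big)\big\rfloor
\qquad\text{for all }E\in\mathcal{E}.
\end{equation}
Then $\varphi_{k+q}\preceq\varphi_{k}$.
\end{Lemma}

\begin{proof}
We have $(k+q)c=p+(kc+\theta)$.
Repeated use of Theorem \ref{thm:known}(3), followed by the first equality in \eqref{equ:floors}, gives
$$\fb((k+q)c)\subset\fa_{1}^{p_{1}}\cdots\fa_{s}^{p_{s}}\,\fb(kc+\theta)=\fa_{1}^{p_{1}}\cdots\fa_{s}^{p_{s}}\,\fb(kc).$$
Since $kc-\frac{k}{q}\theta=\frac{k}{q}p$, the second equality gives $\fb(kc)=\fb(\frac{k}{q}p)$.
Theorem \ref{thm:known}(1), applied to $\frac{k}{q}\psi_{p}$ with $m=1$, then yields $\frac{k}{q}\psi_{p}\preceq\log|\fb(kc)|$. Hence
$$\log|\fb((k+q)c)|\preceq\psi_{p}+\log|\fb(kc)|\preceq\frac{k+q}{k}\log|\fb(kc)|.$$
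Dividing by $k+q$ proves the lemma.
\end{proof}

The next lemma shows that Lemma \ref{lem:upper} is sharp up to the logarithmic factor.

\begin{Lemma}\label{lem:lower}
There are an admissible sequence and $\varepsilon>0$ such that $N(M)\geq\varepsilon\Lambda_{c}(M)$ for all large $M$.
\end{Lemma}

\begin{proof}
The sequence will consist of finite arithmetic progressions, joined by multiplications.

Put $d_{E}:=F_{E}(c)$, and let $\mathcal{E}'$ be the set of $E\in\mathcal{E}$ for which $d_{E}$ is irrational.
Let $b\geq1$ be a common denominator of the other $d_{E}$.
Take $\eta$ and $L$ from Lemma \ref{lem:runner} with $e=\#\mathcal{E}'$.
Let $\Gamma:=\max_{E}\sum_{i}F_{iE}$, so that $|F_{E}(\theta)|\leq\Gamma|\theta|_{\infty}$. Fix $B\geq2$ with
$$\Gamma/B<\min\{\eta/8,\,1/b\}.$$
For $M\geq1$, let $Q(M)$ be the least integer $q\geq1$ with $\|qc\|\leq q/M$. The function $Q$ is nondecreasing.

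Call a positive integer $k$ \emph{good} if $kc_{i}\geq n+2$ for all $i$ and $\|kd_{E}\|>\eta$ for all $E\in\mathcal{E}'$.
By Lemma \ref{lem:runner}, every large integer has a good multiple.

\smallskip
\emph{Step 1: the progression starting at a good integer $k$.}
Let $q:=Q(Bk)$, let $p\in\mathbb{Z}_{\geq0}^{s}$ be a lattice point nearest to $qc$, and let $\theta:=qc-p$.
Then $|\theta|_{\infty}\leq q/(Bk)$. Put
$$P(k):=\{k+hq:\ h=0,1,\dots,\lfloor k/q\rfloor\}\subset[k,2k].$$
For $k'=k+hq\in P(k)$ we have $k'd_{E}\equiv kd_{E}+hF_{E}(\theta)$ modulo $\mathbb{Z}$,
and $|hF_{E}(\theta)|\leq\Gamma/B<\eta/8$. Therefore
\begin{equation}\label{equ:away}
\|k'd_{E}\|>\eta/2\qquad(k'\in P(k),\ E\in\mathcal{E}').
\end{equation}

Suppose that $k'$ is not the last element of $P(k)$. Then $q\leq k$.
So $|\theta|_{\infty}\leq1$, which gives $k'c_{i}+\theta_{i}\geq n+1$, and
$$|F_{E}(\theta)|\leq\frac{\Gamma}{B}<\frac{\eta}{8},\qquad\frac{k'}{q}|F_{E}(\theta)|\leq\frac{2\Gamma}{B}<\frac{\eta}{4}.$$
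For $E\in\mathcal{E}'$, these bounds and \eqref{equ:away} give \eqref{equ:floors} with $k'$ in place of $k$.
For $E\notin\mathcal{E}'$, the number $F_{E}(\theta)=qd_{E}-F_{E}(p)$ lies in $\frac1b\mathbb{Z}$ and has modulus less than $\frac1b$.
So it vanishes, and \eqref{equ:floors} holds again.
By Lemma \ref{lem:step}, $\varphi_{k'+q}\preceq\varphi_{k'}$.

\smallskip
\emph{Step 2: joining the progressions.}
Let $k'$ be the last element of $P(k)$.
By \eqref{equ:away} and Lemma \ref{lem:runner}, there is $2\leq l\leq L$ such that $lk'$ is good.
We have $k'<lk'\leq2Lk$, and $\varphi_{lk'}\preceq\varphi_{k'}$ by Theorem \ref{thm:known}(2).
Starting from any good $k_{1}$, we thus obtain good integers $k_{1}<k_{2}<\cdots$ with $k_{a+1}\leq2Lk_{a}$,
such that $P(k_{1}),P(k_{2}),\dots$, listed in this order, form an admissible sequence.

\smallskip
\emph{Step 3: counting.}
Let $M$ be large and $\Lambda:=\Lambda_{c}(M)$.
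Choose $q\geq1$ with $M/q\geq\Lambda$ and $\|qc\|\leq1/\Lambda$, and put $M':=q\Lambda$.
Then $\Lambda\leq M'\leq M$ and $\|qc\|\leq q/M'$, so $Q(M')\leq q$.
By Lemma \ref{lem:Lambda}(1), $M'\geq Bk_{1}$ for large $M$.
Let $k$ be the largest $k_{a}$ with $Bk_{a}\leq M'$. Then $M'<2LBk$, and
$$\#P(k)>\frac{k}{Q(Bk)}\geq\frac{k}{q}>\frac{M'}{2LBq}=\frac{\Lambda}{2LB}.$$
All elements of $P(k)$ are at most $2k\leq M$. The lemma follows with $\varepsilon=1/(2LB)$.
\end{proof}

We can now prove Theorem \ref{thm:real}.
By \eqref{equ:V} and Lemma \ref{lem:Lambda}(2), the sequence of Lemma \ref{lem:lower} satisfies
$N(M)\geq\varepsilon'\Lambda_{\xi}(M)$ for some $\varepsilon'>0$ and all large $M$.
Lemma \ref{lem:Lambda}(1) then gives $j=N(m_{j})\geq\frac{\varepsilon'}{2}m_{j}^{1/(r+1)}$ for large $j$, which proves (1).

By \eqref{equ:count} and Lemma \ref{lem:Lambda}(3), the same sequence satisfies
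$$\limsup_{j\to\infty}\frac{\log m_{j}}{\log j}\leq1+\frac{1}{\hat\omega(\xi)}.$$
Together with Lemma \ref{lem:upper}, this proves (2).

If $\xi$ is badly approximable, then
$$\Lambda_{\xi}(M)\leq\max_{q\geq1}\min\{M/q,\,Cq^{1/r}\}\leq C'M^{1/(r+1)}.$$
The sum in Lemma \ref{lem:upper} is then bounded by a geometric series.
So every admissible sequence satisfies $j=N(m_{j})\leq C''m_{j}^{1/(r+1)}$, which proves (3). \qed

\section{Proof of Theorem \ref{thm:linear}}

(a)$\Rightarrow$(b). The functions $\varphi$ and $\frac1q\log|\fa|$ have the same admissible sequences,
and Theorem \ref{thm:real}(1) applies to the latter with $r=0$.

\smallskip
(b)$\Rightarrow$(c). Suppose that $m_{j}\leq Cj$ for all $j$.
The gaps $q_{1},\dots,q_{J}$ have sum at most $2CJ$, so at least half of them are at most $4C$.
Hence there is an integer $1\leq q\leq4C$ such that, for infinitely many $J$, at least $J/(8C)$ of the first $J$ gaps equal $q$.
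For these $J$ and every divisor $E$ over $o$, Lemma \ref{lem:variation} gives
$$\frac{J}{8C}\,\|q\,\nu_{E}(\varphi)\|\leq A(E)\big(1+2\log(2CJ)\big).$$
Letting $J\to\infty$, we get $q\,\nu_{E}(\varphi)\in\mathbb{Z}$.

\smallskip
(c)$\Rightarrow$(a) for $n\leq2$. Put $\psi:=q\varphi$, so that all $\nu_{E}(\psi)$ are integers.
We first find a modification $\pi:Y\to U$ and an ideal $\fa$ such that, near each $y\in\pi^{-1}(o)$,
\begin{equation}\label{equ:split}
\psi\circ\pi=\log|\fa|\circ\pi+u+O(1),
\end{equation}
where $u$ is plurisubharmonic with Lelong number $0$ at $y$.
For $n=1$ we take $\pi=\mathrm{id}$ and $\fa=(z^{\nu})$, where $\nu$ is the Lelong number of $\psi$ at $o$.

For $n=2$, apply Theorem \ref{thm:surface}(1) to $T=dd^{c}\psi$ with $\varepsilon=\frac12$,
where $dd^{c}$ is normalized by $dd^{c}\log|f|=[\operatorname{div}f]$.
Let $\mathcal{C}$ be the finite set consisting of the exceptional curves and of the components, near $\pi^{-1}(o)$,
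of the curve supporting $T_{1}$.
The divisor $D:=\sum_{C\in\mathcal{C}}\nu_{C}(\psi)\,C$ is integral.
By Siu's theorem $R:=\pi^{*}T-[D]$ is positive, and $R\leq T_{2}$ because $T_{1}\leq[D]$.

Let $y\in\pi^{-1}(o)$, and let $E_{y}$ be the exceptional curve of the blow-up of $y$.
The Lelong number of $R$ at $y$ equals $\nu_{E_{y}}(\psi)-\operatorname{mult}_{y}D$.
It is an integer in $[0,\frac12]$, so it vanishes.

Next let $f$ be a general linear combination of generators of $\I(m\psi)_{o}$. Then
$$\operatorname{div}(f\circ\pi)=D_{m}+G_{m},\qquad D_{m}:=\sum_{C\in\mathcal{C}}\big(\ord_{C}\I(m\psi)_{o}\big)\,C,$$
where $G_{m}$ is effective and has no exceptional component.
For every exceptional curve $C$ we get $D_{m}\cdot C=-G_{m}\cdot C\leq0$.
By Lemma \ref{lem:defect}, $D_{m}/m\to D$, so $D\cdot C\leq0$.
Theorem \ref{thm:surface}(2) now provides $\fa$ with $\fa\OO_{Y}=\OO_{Y}(-D)$.
This gives \eqref{equ:split}, with $u$ a local potential of $R$.

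It remains to compare the multiplier ideals, for $n=1$ or $2$. Let $t>0$.
As $u$ is locally bounded above, \eqref{equ:split} gives $\I(t\psi)_{o}\subset\I(t\log|\fa|)_{o}$.
Conversely, let $f\in\I(t\log|\fa|)_{o}$. Then
$$H:=|f\circ\pi|^{2}\,|\operatorname{Jac}\pi|^{2}\,(|\fa|\circ\pi)^{-2t}$$
is integrable near each $y\in\pi^{-1}(o)$.
On a log resolution of its three factors, integrability amounts to finitely many strict inequalities on the exponents.
Hence $H\in L^{\rho}$ near $y$ for some $\rho>1$.
By Theorem \ref{thm:known}(4) and H\"older's inequality, $He^{-2tu}$ is integrable near $y$.
Since $\pi^{-1}(o)$ is compact, $f\in\I(t\psi)_{o}$. This proves (a). \qed

\begin{thebibliography}{99}

\bibitem{Dem92} J.-P. Demailly, \emph{Regularization of closed positive currents and intersection theory},
J. Algebraic Geom. \textbf{1} (1992), 361--409.

\bibitem{Dem10} J.-P. Demailly, \emph{Analytic Methods in Algebraic Geometry}, Higher Education Press, Beijing, 2010.

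\bibitem{DEL} J.-P. Demailly, L. Ein and R. Lazarsfeld, \emph{A subadditivity property of multiplier ideals},
Michigan Math. J. \textbf{48} (2000), 137--156.

\bibitem{DPS} J.-P. Demailly, T. Peternell and M. Schneider, \emph{Pseudo-effective line bundles on compact K\"ahler manifolds},
Internat. J. Math. \textbf{12} (2001), 689--741.

\bibitem{FJ} C. Favre and M. Jonsson, \emph{Valuative analysis of planar plurisubharmonic functions},
Invent. Math. \textbf{162} (2005), 271--311.

\bibitem{Guan} Q. Guan, \emph{Nonexistence of decreasing equisingular approximations with logarithmic poles},
J. Geom. Anal., DOI 10.1007/s12220-016-9702-2; arXiv:1506.04581.

\bibitem{Kim14} D. Kim, \emph{A remark on the approximation of plurisubharmonic functions},
C. R. Math. Acad. Sci. Paris \textbf{352} (2014), 387--389; arXiv:1401.5214.

\bibitem{Kim15} D. Kim, \emph{Themes on non-analytic singularities of plurisubharmonic functions},
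in: Complex Analysis and Geometry, Springer Proc. Math. Stat. \textbf{144}, Springer, 2015.

\bibitem{Lip} J. Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization},
Publ. Math. IH\'ES \textbf{36} (1969), 195--279.

\bibitem{Sch} W. M. Schmidt, \emph{Diophantine Approximation}, Lecture Notes in Math. \textbf{785}, Springer, 1980.

\bibitem{Siu} Y.-T. Siu, \emph{Analyticity of sets associated to Lelong numbers and the extension of closed positive currents},
Invent. Math. \textbf{27} (1974), 53--156.

\bibitem{Sk1} H. Skoda, \emph{Sous-ensembles analytiques d'ordre fini ou infini dans $\mathbb{C}^{n}$},
Bull. Soc. Math. France \textbf{100} (1972), 353--408.

\bibitem{Sk2} H. Skoda, \emph{Application des techniques $L^{2}$ \`a la th\'eorie des id\'eaux d'une alg\`ebre de fonctions holomorphes avec poids},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{5} (1972), 545--579.

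\end{thebibliography}

\end{document}
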